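\documentclass{article}
\usepackage{latexsym,amsmath}
\newtheorem{lemma}{LEMMA}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\begin{document}
\title{How Far Can Doubling Shorten an Addition Chain?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Let $\ell(n)$ be the least number of additions needed to reach $n$ from 1.
Doubling $n$ raises $\ell$ by at most 1, and repeated doubling eventually
raises it by exactly 1 each time. We prove that there is no other
restriction: every sequence of integers $\le 1$ that is ultimately 1 is the
sequence of differences of $\ell(n),\ell(2n),\ell(4n),\dots$ for infinitely
many odd $n$. In particular, $\ell(n)-\ell(2n)$ is unbounded. The numbers
$n$ are explicit. They are built around a carry that starts in the least
significant column and is passed on one column at a time.
\end{abstract}

\section{Introduction}

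A basic question about any measure of computational cost is how it responds
to a simple change in the object being computed. One of the oldest such
measures is the number of multiplications needed to form an $n$-th power,
and the simplest change is to replace $n$ by $2n$.

An {\it addition chain\/} for $n$ is a sequence $1=a_0<a_1<\dots<a_r=n$ in
which each term after the first is the sum of two earlier terms, possibly
equal. The least possible $r$ is denoted by $\ell(n)$. Any list of additions
that starts from 1 and ends in its largest term $n$ becomes a chain once it
is sorted and repetitions are dropped. For background see
[Knu1998, \S 4.6.3] and [Guy2004, \S C6].

Appending $2n$ to a chain for $n$ gives $\ell(2n)\le\ell(n)+1$. So one of
three things happens.
\begin{enumerate}
\item $\ell(2n)=\ell(n)+1$. In the 1890s this was thought to hold for every
$n$; the history is told in [Knu1998].
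\item $\ell(2n)=\ell(n)$. Knuth found that $\ell(382)=\ell(191)$, and
Thurber [Thu1973] gave infinitely many examples. Granville asked whether
$\ell(4n)=\ell(2n)=\ell(n)$ is possible [Guy2004], and Clift [Cli2011] found
by computer that it holds for $n=30958077$.
\item $\ell(2n)<\ell(n)$. This was conjectured to be impossible until Clift
[Cli2011] found, again by computer, that $\ell(2n)=\ell(n)-1$ for
$n=375494703$.
\end{enumerate}

Altman [Alt2018] showed that for fixed $n$, case~1 holds for $2^in$ as soon
as $i$ is large enough. Masierak [Mas2026] recently made this stabilization
effective, by an analysis that also involves paths and binary carries. The
problem that remains is what can happen {\sl before\/} the length
stabilizes. Is the drop in case~3 bounded? Can cases~2 and 3 occur
arbitrarily late, or arbitrarily many times in a row? We know of no earlier
result that gives even a drop of 2. In Theorem~2 we determine all the
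patterns that occur.

The construction takes its idea from a paper on the game of nim. Blass,
Fraenkel and Guelman [BFG1998] call a multiset of integers {\it balanced\/}
if its rightmost nonzero binary column has an even number of 1-bits. They
show that this one column decides whether subtracting the multiset can
leave a nim-sum unchanged. No carry can enter that column, which gives the
obstruction. When the column is balanced, they build the required carries
from right to left, keeping a carry available in every column.

We use this mechanism, though not their theorem. For $1\le k\le i$, the
lowest 1-bit of $2^in$, with $n$ odd, is the sum of a balanced multiset:
\begin{equation}\label{carry}
2^i=2^{i-1}+2^{i-2}+\dots+2^{i-k}+2^{i-k}.
\end{equation}
We attach to the term $2^{i-j}$ a long sum that the chain has to compute
anyway. The chain can reuse this sum if it can start a carry $j$ columns to
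the right of the lowest 1-bit. For $i<j$ there is no such column, and the
sum has to be computed a second time.

The lower bound draws on several other known ideas. The graph of a chain,
and its reversal, are described in [KnP1981] and [Knu1998]. Widely spaced
1-bits were used by Hansen [Han1959] to restrict the form of a short chain.
Exchanging parts of two terms of a monotone computation is a standard
device; see e.g.\ [Sch1976]. We prove everything that we need.

The results are stated in \S 2 and proved in \S 3. Theorem~1 gives the
exact value of $\ell$ on an explicit family, together with an algorithm
that produces shortest chains, and Theorem~2 is deduced from it.

\section{The Main Results}

We begin with the family of numbers.\medskip

\textbf{Definition 1.}\quad Let $m_1,\dots,m_t$ be positive integers,
$t\ge1$, with sum $M$. Cut $1,\dots,M$ into consecutive {\it blocks\/}
$B_1,\dots,B_t$ with $|B_j|=m_j$. Let $A$ be the matrix, with rows and
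columns numbered $0,\dots,M+1$, whose nonzero entries are as follows.
\begin{enumerate}
\item $A_{0q}=1$ for $0\le q\le M$.
\item If $p\in B_j$, then $A_{p0}=2^{-j}$, and $A_{pq}=1$ for all
$q\in B_j$ with $q\le p$.
\item $A_{M+1,M+1}=1$.
\end{enumerate}
Choose any integer $D\ge 2^{15M+7}$. Put $e_0=f_0=0$, and
$$f_q=3^qD,\qquad e_q=3^{M+1+q}D\qquad(1\le q\le M+1).$$
Finally, put $T=e_{M+1}+f_{M+1}$ and
\begin{equation}\label{defn}
n=\sum_{p,q}A_{pq}\,2^{e_p+f_q}.
\end{equation}

The number $n$ is an odd integer with leading bit $2^T$, and it has one
1-bit for each nonzero entry of $A$. For example, $t=1$ and $m_1=3$ give
$$A=\begin{pmatrix}
1&1&1&1&0\\ 1/2&1&0&0&0\\ 1/2&1&1&0&0\\ 1/2&1&1&1&0\\ 0&0&0&0&1
\end{pmatrix},$$
so $n$ has fourteen 1-bits.

\begin{thm}$\!${\bf .}
Let $n$ be as in Definition~1. For every $i\ge0$,
\begin{equation}\label{formula}
\ell(2^in)=T+i+2M+1+\min(i,t)+\sum_{j>i}m_j .
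\end{equation}
\end{thm}

Thus the $j$-th doubling changes the length by $2-m_j$ for $j\le t$. The
block sizes can be chosen freely, which leads to our second theorem.

\begin{thm}$\!${\bf .}
Let $d_1,d_2,\dots$ be integers. There is a positive integer $n$ with
\begin{equation}\label{profile}
\ell(2^in)-\ell(2^{i-1}n)=d_i\qquad\mbox{for all }i\ge1
\end{equation}
if and only if $d_i\le1$ for all $i$, and $d_i=1$ for all but finitely many
$i$. In that case there are infinitely many odd $n$ satisfying
$(\ref{profile})$.
\end{thm}

The necessity of the conditions is Altman's observation [Alt2018]. The new
part is their sufficiency, which answers the questions raised in \S 1.

\begin{cor}$\!${\bf .}
Let $t\ge1$ and $d\le1$ be integers. Each of the following holds for
infinitely many odd $n$.
\begin{enumerate}
\item $\ell(2n)=\ell(n)+d$.
\item $\ell(n)=\ell(2n)=\dots=\ell(2^tn)$.
\item $\ell(n)>\ell(2n)>\dots>\ell(2^tn)$.
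\item $\ell(2^in)=\ell(2^{i-1}n)+1$ fails for $i=t$ and for no other $i\ge1$.
\item $\ell(n)-\ell(2n)>\frac1{20}\log_2\log_2n$.
\end{enumerate}
\end{cor}

In the other direction, Brauer's bound [Bra1939] gives
$\ell(n)-\ell(2n)\le O(\log n/\log\log n)$. We do not determine the maximal
order of this difference.

\section{Proofs}

{\bf Notation}
\begin{enumerate}
\item We fix the data of Definition~1 and an integer $i\ge0$, and put
$N=2^in$.
\item We put $k=\min(i,t)$ and $s=k+\sum_{j>k}m_j$. Then $s\le M$, and
(\ref{formula}) says that $\ell(N)=T+i+2M+1+s$.
\item A {\it cell\/} is a pair $(p,q)$ with $A_{pq}\ne0$. It has {\it row\/}
$p$ and {\it column\/} $q$. The {\it top\/} cell is $(M+1,M+1)$. No other
cell shares its row or its column.
\item We put $N_{pq}=A_{pq}2^{e_p+f_q+i}$.
\end{enumerate}
The numbers $e_p+f_q$ are distinct multiples of $D$, and $D>t$. Hence the
nonzero $N_{pq}$ are distinct powers of 2, namely the 1-bits of $N$.

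Our first lemma limits the distance that a carry can travel.

\begin{lemma}$\!${\bf .}
Suppose that $N$ is written as a sum of at most $K$ powers of $2$,
repetitions being allowed. Then the terms can be divided into classes, one
for each 1-bit $2^b$ of $N$, such that the class of $2^b$ has sum $2^b$ and
each of its terms $2^w$ satisfies $0\le b-w<K$.
\end{lemma}
\textbf{Proof.} As long as two terms are equal, replace them by their sum,
that is, carry them one binary place to the left. Each carry reduces the
number of terms, so fewer than $K$ carries take place. At the end the terms
are distinct, so they are the 1-bits of $N$. Assign each original term to
the 1-bit into which it was merged.\quad$\Box$\medskip

We shall turn a shortest chain for $N$ into an object of the following
kind.\medskip

\textbf{Definition 2.}\quad A {\it network\/} is a finite acyclic digraph,
parallel edges allowed, with a positive integer weight on each edge. Its
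vertices are the {\it inputs\/} $x_0,\dots,x_M$, the {\it outputs\/}
$y_0,\dots,y_M$, and some {\it inner\/} vertices. No edge enters an input or
leaves an output, and every vertex other than an input has an entering
edge. The weight of a path is the product of the weights of its edges. We
require that the paths from $x_q$ to $y_p$ have total weight $N_{pq}$, for
all $p,q\in\{0,\dots,M\}$. The {\it cost\/} of the network is the number of
edges minus the number of inner vertices.

\begin{lemma}$\!${\bf .}
Every network has cost at least $2M+1+s$.
\end{lemma}
\textbf{Proof.} The {\it excess\/} of a vertex other than an input is its
indegree minus 1. The cost equals $M+1$ plus the total excess, so we must
show that the total excess is at least $M+s$.

For a vertex $v$, let $\phi_v$ be the vector whose entry $\phi_v(q)$ is the
total weight of the paths from $x_q$ to $v$. Then $\phi_{x_q}$ is a unit
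vector, and every other $\phi_v$ is a combination, with positive integer
coefficients, of the vectors of the predecessors of $v$. For $1\le p\le M$,
call $v$ a {\it $p$-vertex\/} if $\phi_v$ is a positive multiple of
$(N_{p0},\dots,N_{pM})$. Rows $0,\dots,M$ of $A$ are pairwise
nonproportional, and each has at least two nonzero entries. So a vertex is
a $p$-vertex for at most one $p$, and neither $y_0$ nor any input is a
$p$-vertex.

The output $y_p$ is a $p$-vertex. A $p$-vertex of indegree 1 has a
$p$-vertex as its predecessor. Hence for each $p\in\{1,\dots,M\}$ there is a
$p$-vertex of positive excess. These vertices contribute at least $M$ to the
total excess.

Now walk backwards from $y_0$ in all possible ways, stopping on reaching an
input or a $p$-vertex, for any $p$. Let $L$ be the set of vertices at which
we stop, and $W$ the set of the other vertices visited, including $y_0$.
Each vertex of $W\cup L$ except $y_0$ is the tail of an edge whose head is
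in $W$. So there are at least $|W|+|L|-1$ such edges, and $W$ has total
excess at least $|L|-1$. Since $W$ contains no $p$-vertex, it remains to
prove that $|L|\ge s+1$.

There are positive integers $\kappa_v$ such that
\begin{equation}\label{rowzero}
\sum_{v\in L}\kappa_v\phi_v(q)=N_{0q}=2^{f_q+i}\qquad(0\le q\le M).
\end{equation}
Let $v\in L$ be a $p$-vertex, where $p\in B_j$. For some $\theta>0$ we have
$\kappa_v\phi_v(q)=\theta A_{pq}2^{f_q+i}$ for all $q$. Taking $q=p$ in
(\ref{rowzero}) shows that $\theta\le1$. Taking $q=0$ then gives
\begin{equation}\label{lowest}
0<\kappa_v\phi_v(0)\le 2^{i-j}.
\end{equation}
But $\kappa_v\phi_v(0)$ is an {\sl integer\/}. Therefore $j\le i$, and so
$j\le k$.

It follows from (\ref{rowzero}) that $L$ contains $x_q$ for every $q\in B_j$
with $j>k$. For each $j\le k$, it also contains a vertex that is an input
$x_p$ or a $p$-vertex with $p\in B_j$. This accounts for $s$ distinct
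vertices. If $L$ had no others, then by (\ref{lowest}) the left side of
(\ref{rowzero}) for $q=0$ would be at most
$\sum_{j=1}^k2^{i-j}<2^i$, a contradiction. So
$|L|\ge s+1$.\quad$\Box$\medskip

\textbf{Proof of Theorem~1.} We first construct a chain of the stated
length. For $p\in B_j$, put
$$u_p=1+\sum_{q\in B_j,\ q\le p}2^{f_q+j},$$
and let $v_j$ be the largest $u_p$ with $p\in B_j$. Row $p\in B_j$ of $A$
contributes $2^{e_p+i-j}u_p$ to $N$. Row 0 contributes
$2^i+\sum_{q=1}^M2^{f_q+i}$, and we split its term $2^i$ as in
(\ref{carry}), leaving it whole if $k=0$. This gives
\begin{equation}\label{expand}
N=2^{T+i}+\sum_{j=1}^t\sum_{p\in B_j}2^{e_p+i-j}u_p
+\sum_{j=1}^k2^{i-j}v_j+2^{i-k}+\sum_{j>k}\sum_{q\in B_j}2^{f_q+i}.
\end{equation}
Apart from $2^{T+i}$, the right side has $M+s+1$ terms. Each has the form
$2^hu$, with $u\in\{1,u_1,\dots,u_M\}$ and $0\le h\le e_M+i$.

\begin{center}{\bf Algorithm\quad CarryChain}\end{center}
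\begin{enumerate}
\item Start with $z=1$, and double $z$ a total of $f_M+t$ times.
\item For $p$ from 1 to $M$, where $p\in B_j$, form $u_p$. To do so, add
$2^{f_p+j}$ to 1 if $p$ is the first element of $B_j$, and to $u_{p-1}$
otherwise.
\item Go on doubling $z$ until it has been doubled $T+i$ times in all. For
each of the $M+s+1$ terms $2^hu$, add $u$ to $z$ when exactly $h$ doublings
remain.
\end{enumerate}

{\bf Validity Proof of the Algorithm}\medskip

Step~1 produces all the powers of 2 used in step~2. It leaves
$T+i-f_M-t\ge e_M+i$ doublings, so step~3 can be carried out. By
(\ref{expand}), the final value of $z$ is $N$. Counting the additions,
\begin{equation}\label{upper}
\ell(N)\le (T+i)+M+(M+s+1).\quad\Box
\end{equation}

We turn to the reverse inequality. Let $1=a_0<\dots<a_r=N$ be a shortest
chain. The argument has five parts.\medskip

{\sc I. Assigning cells to paths.} Call $h\in\{1,\dots,r\}$ a
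{\it doubling\/} if $a_h=2a_{h-1}$, and let $g$ be the number of the other
indices in this range. Each of these satisfies $h\ge2$ and
$a_h\le a_{h-1}+a_{h-2}\le3a_{h-2}$. At least $g/2$ of them have the same
parity, and for those the pairs $\{h-1,h\}$ are disjoint. Since always
$a_h\le2a_{h-1}$, we get $N\le2^r(3/4)^{g/2}$. By (\ref{upper}),
$2^r\le2^{3M+1}N$. As $(4/3)^{5/2}>2$, it follows that $g\le15M+5$. Put
$K=2^{15M+5}$, so that $K+t\le D/2$.

Form a digraph on the vertices $0,\dots,r$. For each $h\ge1$, fix a
representation $a_h=a_{h'}+a_{h''}$, and draw edges from $h'$ and from $h''$
to $h$. These are two parallel edges if $h'=h''$. There are $2r$ edges, and
$a_v$ is the number of paths from 0 to $v$. Let $b_v$ be the number of paths
from $v$ to $r$. Then $b_v\ge1$, because a shortest chain has no unused
term. A path from 0 to $r$ will be called {\it full}.

The {\it level\/} $w(\pi)$ of a path $\pi$ is the number of its edges that
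enter doublings. Put two full paths in the same {\it bundle\/} if they
differ only in the choice between parallel edges entering doublings. A
bundle of level $w$ consists of $2^w$ paths. Tracing back from $r$, we see
that there are at most $2^g\le K$ bundles. So the sizes of the bundles
express $N$ as a sum of at most $K$ powers of 2.

By Lemma~1, we can assign a cell to each full path in such a way that
exactly $N_{pq}$ paths receive the cell $(p,q)$, and each such path $\pi$
satisfies
\begin{equation}\label{window}
0\le e_p+f_q+i-w(\pi)<K+t\le D/2.
\end{equation}
The row and the column of a full path are those of its cell.\medskip

{\sc II. Exchanging parts of paths.} Let $v$ be a vertex. Let
$\alpha,\alpha'$ be paths from 0 to $v$, and $\beta,\beta'$ paths from $v$
to $r$. We claim:
\begin{enumerate}
\item[(E)] The pair $\alpha\beta,\ \alpha'\beta'$ has the same multiset of
rows as the pair $\alpha'\beta,\ \alpha\beta'$. The same holds for columns.
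\end{enumerate}
Indeed, the two pairs have the same total level. For each pair, add the
numbers $e_p+f_q$ of its two cells. By (\ref{window}), the two sums differ
by less than $D$. Both are multiples of $D$, so they are equal. After
division by $D$, each sum is an addition in base 3 without carries, and its
digits tell how often each nonzero row and each nonzero column occurs. This
determines the two multisets, and proves (E).

We say that the row {\it varies before\/} $v$ if $\alpha\beta$ and
$\alpha'\beta$ have different rows for some $\alpha,\alpha',\beta$. By (E),
the same $\alpha,\alpha'$ then give different rows for {\sl every\/}
$\beta$. Similarly, the row {\it varies after\/} $v$ if there are
$\beta,\beta'$ such that $\alpha\beta$ and $\alpha\beta'$ have different
rows for some, and hence for every, $\alpha$. We use the same terms for the
column. The following facts hold for the row, and likewise for the column.
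\begin{enumerate}
\item[(a)] Let there be an edge from $u$ to $v$. If the row varies before
$u$, then it varies before $v$. If it varies after $v$, then it varies after
$u$.
\item[(b)] The row cannot vary both before and after $v$.
\end{enumerate}
For the first part of (a), choose $\beta$ to begin with the given edge. The
second part is symmetric. If (b) failed, we could choose
$\alpha,\alpha',\beta,\beta'$ so that the row of $\alpha\beta$ differs from
the rows of both $\alpha'\beta$ and $\alpha\beta'$, contrary to
(E).\medskip

{\sc III. Classifying the vertices.} Divide the vertices into three sets.
\begin{enumerate}
\item[$X$:] neither the row nor the column varies before $v$.
\item[$Y$:] at least one of them varies before $v$, and neither varies
after $v$.
\item[$Z$:] at least one varies before $v$, and at least one varies after
$v$.
\end{enumerate}
We have $0\in X$, and $r\in Y$ because there is more than one cell. By (a),
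no edge enters $X$ from outside, and no edge leaves $Y$. All full paths
through a given edge from $X$ to $Y$ have the same cell, since we can change
first the part before the edge and then the part after it without changing
the cell.

By (b), each $v\in Z$ is of exactly one of two types. It is {\it direct\/}
if the column varies before $v$ and the row varies after $v$. Then the
column of $\alpha\beta$ depends only on $\alpha$, and the row only on
$\beta$. It is {\it reversed\/} if the same holds with row and column
interchanged. By (a), an edge with both ends in $Z$ joins vertices of the
same type.

Call a full path {\it top\/} if it has the top cell. No top path passes
through a vertex $v\in Z$. For otherwise, by changing its part after $v$, we
could change exactly one of its row and its column, and no cell arises from
the top cell in this way.

Call an edge a {\it middle\/} edge if it has an end in $Z$, or if it goes
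from $X$ to $Y$ and its full paths are not top. No top path uses a middle
edge. Every other full path consists of a path inside $X$, then a path of
middle edges, and then a path inside $Y$.\medskip

{\sc IV. Building a network.} Its inner vertices are the elements of $Z$,
and its edges are obtained from the middle edges, one from each. Give a
middle edge from $u$ to $v$ the weight $\lambda\lambda'$, where
$\lambda=a_u$ if $u\in X$, $\lambda'=b_v$ if $v\in Y$, and each factor is 1
otherwise. The ends of the edges that lie in $X$ or $Y$ are replaced by
inputs and outputs, as follows.
\begin{enumerate}
\item An edge from $X$ to $Y$ whose full paths have the cell $(p,q)$ becomes
an edge from $x_q$ to $y_p$.
\item Let $v$ be direct. All full paths through a given edge from $X$ to $v$
have the same column $q$: nothing varies before the tail, and the column
does not vary after $v$. Replace the tail by $x_q$. In the same way, all
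full paths through a given edge from $v$ to $Y$ have the same row $p$.
Replace its head by $y_p$. Edges between direct vertices are kept.
\item Let $v$ be reversed. Now an edge from $X$ to $v$ determines a row $p$,
and we replace its tail by $y_p$. An edge from $v$ to $Y$ determines a
column $q$, and we replace its head by $x_q$. Then we turn around every edge
that has a reversed vertex as an end.
\end{enumerate}
Here $p,q\le M$, since the full paths involved are not top. No edge joins a
direct vertex to a reversed one, so the new digraph is acyclic. Each vertex
of $Z$ had both an entering and a leaving edge, and still has.

The paths from inputs to outputs correspond bijectively to the paths of
middle edges that lead from $X$ to $Y$. If such a path leads from $u\in X$
to $v\in Y$, then its weight is $a_ub_v$, which is the number of full paths
containing it. If the corresponding new path runs from $x_q$ to $y_p$, then
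all these full paths have the cell $(p,q)$. Hence the paths from $x_q$ to
$y_p$ have total weight $N_{pq}$; in particular, every output has an
entering edge. So we have a network. If $\mu$ is the number of middle edges,
then Lemma~2 gives
\begin{equation}\label{middle}
\mu-|Z|\ge2M+1+s.
\end{equation}

{\sc V. Counting the edges.} Let $G$ be the union of the top paths, and let
it have $\varepsilon$ edges and $\nu$ vertices. In $G$, every vertex other
than 0 has indegree 1 or 2, so exactly $\varepsilon-\nu+1$ vertices have
indegree 2. Tracing back from $r$, we see that $G$ contains at most
$2^{\varepsilon-\nu+1}$ full paths. There are $2^{T+i}$ top paths, so
\begin{equation}\label{topcount}
\varepsilon-\nu+1\ge T+i.
\end{equation}

There are $r+1-\nu$ vertices outside $G$. They include all of $Z$, but
neither 0 nor $r$. For each of them that lies in $X$, choose an entering
edge; this edge lies inside $X$. For each that lies in $Y$, choose a leaving
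edge; this edge lies inside $Y$. The chosen edges are distinct, they are not
in $G$, and they are not middle edges. Since no middle edge is in $G$
either,
$$2r\ge\varepsilon+\mu+(r+1-\nu-|Z|).$$
By (\ref{middle}) and (\ref{topcount}),
$$r\ge(\varepsilon-\nu+1)+(\mu-|Z|)\ge T+i+2M+1+s.$$
Together with (\ref{upper}), this proves
(\ref{formula}).\quad$\Box$\medskip

{\bf Example:} Take $t=1$ and $m_1=3$, as in \S 2. For both $n$ and $2n$,
the algorithm spends three additions on forming $u_1,u_2,u_3$, where
$$u_3=1+2^{f_1+1}+2^{f_2+1}+2^{f_3+1},$$
and three more on adding them to $z$. Row 0 of $2n$ is $u_3+1$, the two
1-bits in the lowest place producing a carry. It costs two further
additions. Row 0 of $n$ is $1+2^{f_1}+2^{f_2}+2^{f_3}$, and it costs four.
Adding the doublings, we get $\ell(2n)=T+9$ and $\ell(n)=T+10$.\bigskip

\textbf{Proof of Theorem~2.} Suppose that (\ref{profile}) holds. Since
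$\ell(2m)\le\ell(m)+1$ for every $m$, we have $d_i\le1$. So the integers
$\ell(2^in)-i$ do not increase with $i$. They are at least $\log_2n$, hence
ultimately constant, and so $d_i=1$ for all large $i$.

Conversely, let the $d_i$ satisfy the conditions. Choose $t\ge1$ such that
$d_i=1$ for $i>t$, and put $m_j=2-d_j\ge1$ for $1\le j\le t$. Let $n$ be
given by (\ref{defn}). By Theorem~1, $\ell(2^in)-\ell(2^{i-1}n)$ equals
$2-m_i=d_i$ for $1\le i\le t$, and equals 1 for $i>t$. Different choices of
$D$ give different odd numbers $n$.\quad$\Box$\bigskip

{\bf Proof of Corollary 1.} For the first four statements, apply Theorem~2
with, respectively, $d_1=d$; $d_1=\dots=d_t=0$; $d_1=\dots=d_t=-1$; and
$d_t=0$. In each case all the other $d_i$ are 1.

For the fifth, use Definition~1 with a single block of size $M$, and with
$D=2^{15M+7}$. Theorem~1 gives $\ell(n)-\ell(2n)=M-2$. Also
$\log_2n<T+1\le2\cdot3^{2M+2}D$, so $\log_2\log_2n<19M+12$. The required
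inequality follows for every $M\ge52$.\quad$\Box$\bigskip

\begin{center}
{\bf References}
\end{center}

1. [Alt2018] H. Altman, Internal structure of addition chains:
well-ordering, {\it Theoret.\ Comput.\ Sci.\/} {\bf 721} (2018) 54--69;
arXiv:1409.1627.

2. [BFG1998] U. Blass, A.S. Fraenkel and R. Guelman, How far can Nim in
disguise be stretched?, {\it J.\ Combinatorial Theory\/} (Ser.~A) {\bf 84}
(1998) 145--156.

3. [Bra1939] A. Brauer, On addition chains, {\it Bull.\ Amer.\ Math.\
Soc.\/} {\bf 45} (1939) 736--739.

4. [Cli2011] N.M. Clift, Calculating optimal addition chains,
{\it Computing\/} {\bf 91} (2011) 265--284.

5. [Guy2004] R.K. Guy, {\it Unsolved Problems in Number Theory}, 3rd
edition, Springer, New York, 2004.

6. [Han1959] W. Hansen, Zum Scholz-Brauerschen Problem, {\it J.\ Reine
Angew.\ Math.\/} {\bf 202} (1959) 129--136.

7. [Knu1998] D.E. Knuth, {\it The Art of Computer Programming}, Vol.~2, 3rd
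edition, Addison-Wesley, Reading, MA, 1998.

8. [KnP1981] D.E. Knuth and C.H. Papadimitriou, Duality in addition chains,
{\it Bull.\ EATCS\/} {\bf 13} (1981) 2--4.

9. [Mas2026] P. Masierak, Effective stabilization of shortest addition
chains under repeated doubling, arXiv:2611.37265, 2026.

10. [Sch1976] C.P. Schnorr, A lower bound on the number of additions in
monotone computations, {\it Theoret.\ Comput.\ Sci.\/} {\bf 2} (1976)
305--315.

11. [Thu1973] E.G. Thurber, The Scholz-Brauer problem on addition chains,
{\it Pacific J.\ Math.\/} {\bf 49} (1973) 229--242.
\end{document}
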